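\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glob}{\mathrm{glob}}

\begin{document}
\title[Recovering easy quantum groups]{Recovering Easy Quantum Groups from Partition Quantum Spaces}
\author{Claude}
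\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Weber showed that a free easy quantum group is the quantum symmetry group of a partition quantum space of two vectors. They conjectured that one vector suffices only for blockstable categories. We disprove this and compute the minimal number of vectors, in every dimension \(N\), for all free and all non-hyperoctahedral unitary easy quantum groups. For \(N\ge3\), one vector suffices whenever all blocks have size at most two, with arbitrary crossings. In the hyperoctahedral case every number up to \(N\) occurs, and the quantum symmetry group of a partition quantum space need not be easy.
\end{abstract}

\maketitle

\section{Introduction}

The first columns of orthogonal matrices form a sphere, and the linear symmetries of this sphere are again the orthogonal matrices. For other groups, one column carries too little information and several have to be considered together. This article is about the number of columns needed for the easy quantum groups of T.~Banica and R.~Speicher \cite{BS}, in the unitary version of P.~Tarrago and M.~Weber \cite{TW1,TW2}.

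The framework is due to S.~Jung and M.~Weber \cite{JW}. A set \(\Pi\) of two-coloured partitions defines an easy quantum group \(G_N(\Pi)\) and, for \(1\le d\le N\), a \emph{partition quantum space} \(X_{N,d}(\Pi)\) modelled on \(d\) of its columns. We write \(G^+(X)\) for the quantum symmetry group of \(X\) and put
\[d_N(\Pi):=\min\{d\mid G^+(X_{N,d}(\Pi))=G_N(\Pi)\}.\]
Jung and Weber prove \(d_N(\Pi)\le N\) in general. Their main theorem \cite[Thm.~7.10]{JW} concerns a table of generating sets for the non-crossing categories. For these sets \(d_N(\Pi)\le2\), and \(d_N(\Pi)=1\) if the category is \emph{blockstable}, i.e.\ contains all blocks of its partitions. The following problems are left open in \cite[Sect.~8]{JW}, where a positive answer to the first one is conjectured.

\begin{quest}\label{q1}
For the sets in the table, does \(d_N(\Pi)=1\) imply blockstability?
\end{quest}
\begin{quest}\label{q2}
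Does the bound \(d_N(\Pi)\le 2\) extend beyond the free case and the group case?
\end{quest}
\begin{quest}\label{q3}
How is \(d_N(\Pi)\) computed from \(\Pi\)?
\end{quest}

We close the introduction with some related work. T.~Banica and D.~Goswami \cite{BG} studied the quantum isometry groups of the classical, half-liberated and free real spheres. In \cite{BB,Ba}, T.~Banica and J.~Bichon take it as an axiom that a quantum group between \(O_N\) and \(U_N^+\) is the symmetry group of its sphere, and verify it in examples. One of the nine main examples in \cite{Ba} is \(\mathbb TO_N^+\), which corresponds to the non-blockstable category \(\cO_{\glob}(0)\). So this instance of our Theorem \ref{thm:OB} is essentially known. The ergodicity argument in Theorem \ref{thm:tannaka} follows \cite{BG,BSS}. The four types of categories and the colour invariants below come from the classification work of Tarrago--Weber \cite{TW1} and Mang--Weber \cite{MW1,MW2}; additive semigroups of colour distances appear in \cite{MW1}. In Section \ref{sec:hyper} we use the link between partitions and group words found by S.~Raum and M.~Weber \cite{RW1}, as well as their classification \cite{RW2}. A different realization of certain hyperoctahedral easy quantum groups as quantum isometry groups is given in \cite{FGS}.

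\section{Main results}

Let \(N\ge2\) throughout. The space \(X_{N,d}(\Pi)\) depends on \(\Pi\) and not only on the category \(\langle\Pi\rangle\), see \cite[Sect.~8]{JW}, so the generators have to be normalized. We work with \emph{standard} sets (Definition \ref{def:standard}). These include all sets in \cite[Table 1]{JW}, and our results on them also apply when \(\Pi\) is an entire category.

\begin{thm*}[see Theorem \ref{thm:OB}]
Let \(\Pi\) be standard. If all blocks have size two, or if all blocks have size at most two and \(N\ge3\), then \(d_N(\Pi)=1\).
\end{thm*}

A category is \emph{hyperoctahedral} if blocks of size at least three occur in it, but singletons do not. Outside this class we answer Questions \ref{q2} and \ref{q3} completely.

\begin{thm*}[see Theorems \ref{thm:two}, \ref{thm:criterion} and \ref{thm:NC}]
If \(\Pi\) is standard and either non-crossing or non-hyperoctahedral, then \(d_N(\Pi)\le2\). In the non-hyperoctahedral case an explicit arithmetic condition on \(\Pi\) decides whether \(d_N(\Pi)=1\).
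\end{thm*}

The answer to Question \ref{q1} is negative. In the notation of \cite[Table 1]{JW}, the correct list is as follows.

\begin{thm*}[see Theorem \ref{thm:table}]
Let \(N\ge3\). Then \(d_N(\Pi)=2\) in the cases
\[\cH_{\loc}(k,l)\ (k\ne l),\qquad \cH_{\glob}(k)\ (k\ne2),\qquad \cS_{\loc}(0,0),\qquad \cS_{\glob}(k)\ (k\ne1),\]
and \(d_N(\Pi)=1\) in all other cases of the table.
\end{thm*}

For hyperoctahedral categories with crossings, the bound \(d_N(\Pi)\le N\) is optimal.

\begin{thm*}[see Corollary \ref{cor:sharp} and Theorem \ref{thm:noneasy}]
For every \(m\ge2\) there is a category \(\cC\) with \(d_N(\cC)=m\) for all \(N\ge m\). There is a finite standard set \(\Pi\) such that \(G^+(X_{N,2}(\Pi))\) is not easy for any \(N\ge4\).
\end{thm*}

We also compute \(G^+(X_{N,d}(\cC))\) for all orthogonal hyperoctahedral categories (Theorem \ref{thm:orth}). For an arbitrary category we describe it by invariant vectors (Theorem \ref{thm:tannaka}).

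\section{Preliminaries}

We write \([n]=\{1,\dots,n\}\), \(\zeta=e^{2\pi i/N}\) and \(\xi=(1,\dots,1)^T\in\C^N\). Tensor products are minimal. A square matrix \(u\) over a unital \(C^*\)-algebra is \emph{biunitary} if \(u\) and \(\bar u=(u_{ij}^*)\) are unitary; equivalently, if \(u\) and \(u^T\) are. We often use that \(1\) is an extreme point of the unit ball, and that a contraction on which a faithful state takes the value \(1\) equals \(1\).

\subsection{Partitions and their relations}

All sets \(\Pi\) contain the four mixed-coloured pair partitions, abbreviated \(mcpp\). A partition is \emph{flat} if it has no upper points. We write flat partitions as words, with one letter for each block and a bar on the black points. Thus \(a\bar b\) is the double singleton, and we call \(a\bar aa\bar a\) and \(aa\bar a\bar a\) the \emph{four-blocks}.

Let \(p\) be flat, with colours \(\omega\in\{1,*\}^n\). A labeling \(t\in[N]^n\) is \emph{valid} if it is constant on blocks. We put \(\delta_p(t)=1\) in this case, \(\delta_p(t)=0\) otherwise, and \(\xi_p=\sum_t\delta_p(t)e_t\in(\C^N)^{\otimes n}\). For an \(N\times d\)-matrix \(x\) and \(\gamma\in[d]^n\) let
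\[x^\omega_{t\gamma}:=x_{t_1\gamma_1}^{\omega_1}\cdots x_{t_n\gamma_n}^{\omega_n},\qquad F^x_p(\gamma):=\xi_p^*x^\omega e_\gamma=\sum_{t\text{ valid}}x^\omega_{t\gamma}.\]
The quantum space relations and the quantum group relations of \cite{JW} then read
\[R^{Sp}_p(x):\ F_p^x(\gamma)=\delta_p(\gamma)\ \text{ for all }\gamma\in[d]^n,\qquad\qquad R_p^{Gr}(u):\ u^\omega\xi_p=\xi_p.\]
For \(mcpp\) they say that \(x^*x=\bar x^*\bar x=1\) and that \(u\) is biunitary. About the other non-flat partitions we only need that their relations are polynomial with real coefficients. The universal \(C^*\)-algebras for these relations, with \(p\) running through \(\Pi\), are \(C(X_{N,d}(\Pi))\) and \(C(G_N(\Pi))\). A matrix satisfying the relations of \(X_{N,d}(\Pi)\) will be called a \emph{solution}.

We write \(ux:=(\sum_ku_{ik}\otimes x_{kj})_{ij}\). A compact matrix quantum group with fundamental matrix \(u\) \emph{acts} on \(X=X_{N,d}(\Pi)\) if \(ux\) and \(u^Tx\) are solutions, where \(x\) is the matrix of generators of \(C(X)\). The quantum symmetry group \(G^+(X)\) is the acting quantum group which contains all others.

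We use the following facts from \cite{TW2} and \cite[Thms.~4.19, 5.1]{JW}.
\begin{itemize}
\item Permutation matrices satisfy all quantum group relations.
\item If a matrix satisfies the quantum group relations of \(\Pi\), then it satisfies those of \(\langle\Pi\rangle\), and any \(d\) of its columns form a solution.
\item \(G_N(\Pi)\) acts on \(X_{N,d}(\Pi)\).
\item For the fundamental matrix \(u\) of \(G_N(\Pi)\), the fixed space of \(u^\omega\) is spanned by the \(\xi_p\), where \(p\in\langle\Pi\rangle\) is flat with colours \(\omega\).
\end{itemize}
Moreover, for biunitary \(u\) we have
\begin{equation}\label{eq:valid}
F_p^u(\gamma)=1\text{ for all valid }\gamma\in[N]^n\quad\Longleftrightarrow\quad R^{Gr}_p(u).
\end{equation}
Indeed, \(u^\omega\) is unitary. The left side gives \(\xi_p^*u^\omega\xi_p=\|\xi_p\|^2\), and the right side gives \(\xi_p^*u^\omega=\xi_p^*\).

\subsection{Standard sets}

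\begin{defn}\label{def:standard}
A set \(\Pi\) consisting of \(mcpp\) and flat partitions is \emph{standard} if
\begin{itemize}
\item[(i)] it contains \(a\bar b\) whenever a singleton occurs in \(\langle\Pi\rangle\), and
\item[(ii)] it contains a four-block whenever a block of size at least three occurs in \(\langle\Pi\rangle\).
\end{itemize}
It is of \emph{type} \(\cO\) if neither kind of block occurs, \(\cB\) if only the first kind does, \(\cS\) if both do, and \(\cH\) if only the second kind does.
\end{defn}

For a category \(\cC\), let \(\cC^\flat\) consist of \(mcpp\) and the flat partitions in \(\cC\). This set generates \(\cC\) and is standard. For (i), rotate \(p\) so that a singleton is its only upper point; then \(p^*p\) rotates to \(a\bar b\). For (ii), rotate \(p\) so that its upper row runs from one point of a large block to the next point of that block. The four corners of \(p^*p\) lie in one block. If \(q\) is the rotation of \(p^*p\) whose upper row consists of the two left corners, then \(q^*q\) rotates to \(a\bar aa\bar a\). In particular, any \(\Pi\) can be made standard without changing \(G_N(\Pi)\), by rotating and adding at most two partitions.

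\subsection{Fourier coordinates and levels}

For a flat partition \(p\), put \(\varepsilon_\alpha=1\) at white points \(\alpha\) and \(\varepsilon_\alpha=-1\) at black ones. Call \(\chi\in\Z_N^n\) \emph{balanced} if \(\sum_{\alpha\in B}\varepsilon_\alpha\chi_\alpha=0\) for every block \(B\). The \emph{Fourier coordinates} of \(x\) are \(z_{\chi j}=\sum_i\zeta^{\chi i}x_{ij}\), \(\chi\in\Z_N\). By orthogonality of characters, \(F^x_p(\gamma)\) is the mean of the \(z^\omega_{\chi\gamma}\) over all balanced \(\chi\). Hence, if all Fourier coordinates are unitary,
\begin{equation}\label{eq:fourier}
F_p^x(\gamma)=1\quad\Longleftrightarrow\quad z^\omega_{\chi\gamma}=1\text{ for all balanced }\chi.
\end{equation}

\begin{lem}[compare {\cite[Lemma 7.1]{JW}}]\label{lem:column}
Let \(x=(x_i)\) be a single column with \(\sum x_ix_i^*=\sum x_i^*x_i=1\), and let \(s=\sum x_i\).
\begin{itemize}
\item[(i)] If \(x\) satisfies the relation of a four-block, then \(s\) is unitary, the \(y_i=x_ix_i^*\) are projections, and \(x_i=y_is\). Thus \(z_\chi=w^\chi s\), where \(w=\sum\zeta^iy_i\) and \(w^N=1\).
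\item[(ii)] If \(N=2\) and \(ss^*=1\), then \(z_0=s\) and \(z_1=ws\) with unitaries \(s,w\).
\end{itemize}
\end{lem}
\begin{proof}
(i) It suffices to show that the \(x_i\) are partial isometries, since then both their range projections and their source projections are orthogonal with sum \(1\). The first four-block gives \(\sum(y_i-y_i^2)=0\), with positive summands. The second gives \(\sum_ix_i(1-x_ix_i^*)x_i^*=0\), hence \(x_ix_j=0\) for \(i\ne j\). Then \(x_ix_j^*=\sum_mx_ix_mx_m^*x_j^*=0\), and \(x_i=\sum_jx_ix_j^*x_j=x_ix_i^*x_i\).

(ii) We have \(z_0z_0^*+z_1z_1^*=2=z_0^*z_0+z_1^*z_1\). By the first equation \(z_0\) and \(z_1\) are coisometries, and by the second they are unitary.
\end{proof}

Let \(c(p)=\sum_\alpha\varepsilon_\alpha\). The \emph{level} of a point \(\alpha\) is \(\lambda_\alpha=\sum_{\beta<\alpha}\varepsilon_\beta\) if it is white, and \(\lambda_\alpha=\sum_{\beta\le\alpha}\varepsilon_\beta\) if it is black. Given a unitary \(s\), we write \(b^{(r)}=s^rbs^{-r}\). Then
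\begin{equation}\label{eq:levels}
(b_1s)^{\omega_1}\cdots(b_ns)^{\omega_n}=\big(b_1^{(\lambda_1)}\big)^{\omega_1}\cdots\big(b_n^{(\lambda_n)}\big)^{\omega_n}s^{c(p)}.
\end{equation}

\begin{lem}\label{lem:levels}
Let \(z_{\chi j}=w_j^\chi s\) for \(0\le\chi<N\), with unitaries \(s,w_j\). Assume that all \(w_j^N=1\), or that \(N=2\) and the blocks of \(p\) have size at most two. For valid \(\gamma\) put \(g_\alpha=w_{\gamma_\alpha}^{(\lambda_\alpha)}\). Then \(F^x_p(\gamma)=1\) if and only if the following hold.
\begin{itemize}
\item[(a)] \(s^{c(p)}=1\).
\item[(b)] \(g_\alpha=g_\beta\) for distinct points of one block. If \(N=2\) and the two points have the same colour, this is replaced by \(g_\alpha=g_\beta^{-1}\).
\item[(c)] \(g_\alpha\) and \(g_\beta\) commute whenever \(\alpha\) and \(\beta\) lie in crossing blocks.
\end{itemize}
\end{lem}
\begin{proof}
We apply \eqref{eq:fourier}, where \(z^\omega_{\chi\gamma}=\prod_\alpha g_\alpha^{\varepsilon_\alpha\chi_\alpha}\,s^{c(p)}\). Taking \(\chi=0\), then \(\chi\) supported on two points of a block, and then on the four points of a crossing, we obtain (a), (b) and (c).

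Conversely, consider the block \(B\) whose first point is furthest to the right. Any other block with a point between two points of \(B\) crosses \(B\). So the factors of \(B\) can be moved together by (c), and they cancel by (b). Remove \(B\) and repeat.
\end{proof}

\begin{notation}\label{not:inv}
For a standard set \(\Pi\) define \(k,l\ge0\) and \(M,D\subseteq\Z\) as follows, with \(p\) running through the flat partitions in \(\Pi\).
\begin{itemize}
\item The group \(k\Z\) is generated by the numbers \(c(p)\).
\item The group \(l\Z\) is generated by \(k\) and all \(\lambda_\alpha-\lambda_\beta\) with \(\alpha,\beta\) in one block.
\item \(M=\{\lambda_\alpha-\lambda_\beta\mid\alpha,\beta\text{ in crossing blocks}\}+l\Z\). It is empty if there are no crossings.
\item \(D=\{r\ge1\mid r\notin M\cup l\Z\}\).
\end{itemize}
\end{notation}

Let \((g_r)_{r\in\Z}\) be a \(k\)-periodic sequence of matrices over \(B(\mathcal K)\), for a Hilbert space \(\mathcal K\). On \(\ell^2(\Z/k\Z,\mathcal K)\), let \(y_{ij}\) be multiplication by \(r\mapsto(g_r)_{ij}\), and let \((sf)(r)=f(r+1)\). We call \((y_{ij}s)\) the \emph{shift model} of \((g_r)\). Here \(s^k=1\), and \(y_{ij}^{(m)}\) is multiplication by \(r\mapsto(g_{r+m})_{ij}\).

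\section{Existence and description of the quantum symmetry group}

The definition of \(G^+(X)\) does not assume that the acting matrices are unitary. In \cite{JW}, unitarity for \(d=1\) is obtained case by case. We begin by showing that it always holds. Call a biunitary matrix \(u\) over any unital \(C^*\)-algebra a \emph{symmetry} of \(X\) if \(ux\) and \(u^Tx\) are solutions.

\begin{thm}\label{thm:exist}
For all \(\Pi\) and \(d\), the quantum symmetry group of \(X=X_{N,d}(\Pi)\) exists. Its \(C^*\)-algebra is the universal one generated by the entries of a symmetry of \(X\).
\end{thm}
\begin{proof}
Let a compact matrix quantum group with fundamental matrix \(v\) act on \(X\). The matrices \((\psi(x_{i1}x_{j1}^*))_{ij}\), for states \(\psi\) on \(C(X)\), form a convex set \(\mathcal M\) of matrices of trace one. Permutation matrices give \(E_{ii}\in\mathcal M\), so \(I/N\in\mathcal M\). As the relations are real, there is a conjugate-linear automorphism of \(C(X)\) fixing the generators. Hence \(\mathcal M\) is closed under entrywise conjugation.

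Fix a state \(\rho\) on the algebra of the quantum group and put \(\Phi(B)_{ij}=\sum_{m,n}\rho(v_{im}v_{jn}^*)B_{mn}\). Since \(vx\) is a solution, \(\Phi\) preserves \(\mathcal M\). Since \(v^Tx\) is a solution, so does the transpose of \(\Phi\), and hence its Hilbert--Schmidt adjoint \(\Phi^*\). Therefore
\[\|\Phi(I)-I\|_2^2=\operatorname{Tr}\Phi^*\Phi(I)-2\operatorname{Tr}\Phi(I)+N=0.\]
This holds for every \(\rho\), so \(vv^*=1\). The same argument with \(x_{i1}^*x_{j1}\) gives \(\bar v\bar v^*=1\). Both matrices are invertible, so \(v\) is a symmetry.

Now divide \(C(U_N^+)\) by the elements \((\id\otimes\psi)(R(ux))\) and \((\id\otimes\psi)(R(u^Tx))\), where \(R=0\) is a defining relation of \(X\) and \(\psi\in C(X)^*\). This yields a universal symmetry \(v\). Acting twice, we see that \((\sum_kv_{ik}\otimes v_{kj})\) is a symmetry as well, which provides the comultiplication.
\end{proof}

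\begin{notation}
From now on \(G=G^+(X_{N,d}(\Pi))\), with fundamental matrix \(v\) and column sums \(s_j=\sum_iv_{ij}\). We write \(F_p=F_p^v\). The \(*\)-algebra \(\Pol(G)\) generated by the \(v_{ij}\) embeds into the reduced \(C^*\)-algebra \(A\) of \(G\). Since \(v\) is biunitary, the Haar state \(\tau\) is a faithful trace on \(A\), see \cite{Wo}. We verify polynomial identities in \(A\), where every coisometry is unitary.
\end{notation}

Note that \(vy\) is a solution whenever \(y\) is. In particular, any \(d\) columns of \(v\) form a solution. As \(G_N(\Pi)\subseteq G\), equality holds once \(v\) satisfies \(R_p^{Gr}\) for a set of generators \(p\) of \(\langle\Pi\rangle\).

\begin{thm}\label{thm:tannaka}
Let \(\cC\) be a category. Then \(X_{N,d}(\cC)=X_{N,d}(\cC^\flat)\). Let \(P_\omega\) be the orthogonal projection onto the span of the \(\xi_p\), for flat \(p\in\cC\) with colours \(\omega\). Then \(G^+(X_{N,d}(\cC))\) is the largest quantum subgroup of \(U_N^+\) which fixes all vectors \(P_\omega e_\gamma\) with \(\gamma\in[d]^{|\omega|}\).
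\end{thm}
\begin{proof}
Let \(\Pi=\cC^\flat\), and let \(u\) and \(h\) be the fundamental matrix and the Haar state of \(G_N(\cC)\). On the \(*\)-algebra generated by the \(x_{ij}\) consider the homomorphisms \(\phi:x_{ij}\mapsto u_{ij}\) and \(\theta:x\mapsto ux\). The relations give
\[(h\otimes\id)\theta(x^\omega_{t\gamma})=e_t^*P_\omega x^\omega e_\gamma=e_t^*P_\omega e_\gamma=h(\phi(x^\omega_{t\gamma})).\]
Suppose \(\phi(a)=0\). Write \(\theta(a)=\sum b_i\otimes a_i\) with \(h\)-orthonormal \(b_i\). Then \(\sum a_i^*a_i=h(\phi(a^*a))=0\). So \(\theta(a)=0\), and the counit gives \(a=0\). Thus \(\phi\) is injective on polynomials, and \(x\) satisfies the relations of all partitions in \(\cC\).

Let \(G'\supseteq G_N(\cC)\) be the quantum group in the statement, with fundamental matrix \(v'\). The projection \(Q=(\id\otimes\tau)(v^\omega)\) satisfies \(Q\le P_\omega\) and \(\xi_p^*Qe_\gamma=\tau(F_p(\gamma))=\xi_p^*e_\gamma\). Hence \(Qe_\gamma=P_\omega e_\gamma\), which shows \(G\subseteq G'\).

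The projection \(Q'\) onto the fixed space of \(v'^\omega\) satisfies \(Q'e_\gamma=Q'P_\omega e_\gamma=P_\omega e_\gamma\). So the first \(d\) columns of \(v'\) and of \(u\) have the same Haar moments. By faithfulness they satisfy the same polynomial relations, namely those of \(x\). Restricting the comultiplication of \(G'\) to these columns shows that \(v'x\) is a solution. The vectors \(P_\omega e_\gamma\) are real, so \(v'^T\) also fixes them, and \(v'^Tx\) is a solution too. Hence \(G'\subseteq G\).
\end{proof}

\section{Blocks of size at most two}

The relations for \(d=1\) only control labelings which put the same vector on every block. The next lemma lets us change these vectors one block at a time.

\begin{lem}\label{lem:polar}
Let \(p\) be a partition of \([2m]\) into pairs and let \(V_1,\dots,V_{2m}\in M_N(A)\) be biunitary. For \(a_1,\dots,a_{2m}\in\R^N\) put
\[F(a_1,\dots,a_{2m})=\sum_{t\textnormal{ valid}}(V_1a_1)_{t_1}\cdots(V_{2m}a_{2m})_{t_{2m}}.\]
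Assume \(F(a,\dots,a)=1\) for all unit vectors \(a\in\R^N\). Then \(F(a_1,\dots,a_{2m})=1\) for every family of unit vectors which is constant on blocks.
\end{lem}
\begin{proof}
\emph{Step 1.} Consider \((\C^N)^{\otimes m}\), with one leg for each block. Let \(U_\alpha\) act on the leg of the block containing \(\alpha\), by \(V_\alpha^T\) if \(\alpha\) is its left point and by \(V_\alpha\) if \(\alpha\) is its right point. Then \(U=U_1\cdots U_{2m}\in M_N(\C)^{\otimes m}\otimes A\) is unitary, and
\begin{equation}\label{eq:U}
F(a_1,\dots,a_{2m})=a_L^*Ua_R,
\end{equation}
where \(a_L\) and \(a_R\) are the tensor products of the vectors at the left and right points. So \(F\) is a contraction on unit vectors. If its value is \(1\), then \(Ua_R=a_L\) and \(a_L^*U=a_R^*\). In this case \(F\) becomes zero when we replace one or more \(a_\alpha\) by vectors orthogonal to them, provided these points are all left or all right.

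\emph{Step 2.} Suppose \(F=1\) at a family of unit vectors, and let \(\alpha,\beta\) lie in different blocks. We claim that \(\tau(F)\) becomes zero when \(a_\alpha\) and \(a_\beta\) are replaced by vectors orthogonal to them.

Rotating the points cyclically, together with their matrices and vectors, does not change \(\tau(F)\). So at the original family every rotated expression is a contraction of trace one, hence equal to \(1\). Compare the rotation in which \(\alpha\) comes first with the one in which it comes last. The point \(\alpha\) changes from left to right, while \(\beta\) keeps its side. In one of the two rotations, \(\alpha\) and \(\beta\) are therefore on the same side, and Step 1 proves the claim.

\emph{Step 3.} Assume that \(F=1\) whenever the blocks in a set \(S\) carry arbitrary unit vectors and the other \(r\ge1\) blocks carry a common unit vector. For \(S=\emptyset\) this is the hypothesis. Fix the vectors on \(S\), take orthonormal \(a,b\in\R^N\), and put \(a+\eta b\) on the other blocks. By homogeneity \(F=(1+\eta^2)^r\). The coefficient of \(\eta^2\) gives
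\[\sum_{\alpha<\beta}F_{\alpha\beta}=r,\]
where \(\alpha,\beta\) are points outside the blocks of \(S\), and \(F_{\alpha\beta}\) has \(b\) at \(\alpha,\beta\) and \(a\) at all other such points.

Apply \(\tau\). By Step 2, only the \(r\) terms in which \(\{\alpha,\beta\}\) is a block remain. They are contractions, so each equals \(1\). By Step 1, the terms with \(b\) at a single point vanish. Putting \(a\cos\vartheta+b\sin\vartheta\) on one block thus gives \(F=\cos^2\vartheta+\sin^2\vartheta=1\). Every unit vector has this form for suitable \(b\) and \(\vartheta\). So the block can be added to \(S\), and induction finishes the proof.
\end{proof}

In type \(\cB\), the quantum group \(G_N(\Pi)\) contains \(B_N=\{g\in O_N\mid g\xi=\xi\}\cong O_{N-1}\). The first columns of these matrices form the set \(\Sigma=\{a\in\R^N\mid \|a\|=1,\ \sum a_i=1\}\).

\begin{lem}\label{lem:B1}
Let \(\Pi\) be of type \(\cB\). If \(s_1=\dots=s_N\), then \(G=G_N(\Pi)\).
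\end{lem}
\begin{proof}
Let \(s\) be the common value. From \(\xi^*v=s\xi^*\) we see that \(s\) is unitary and \(v\xi=\xi s\). So \(v\) commutes with \(\xi\xi^*\).

Let \(p\in\Pi\) be flat. The column \(va\) satisfies \(R_p^{Sp}\) for all \(a\in\Sigma\). In this relation, as well as in \(F_p(\gamma)\), each singleton contributes a factor \(s\) or \(s^*\). If \(p\) has no pairs, it follows that \(F_p(\gamma)=1\). Otherwise we absorb these factors into neighbouring matrices. This gives a function \(F\) as in Lemma \ref{lem:polar}, with \(F(a,\dots,a)=1\) on \(\Sigma\) and with all \(V_\alpha\) commuting with \(\xi\xi^*\).

Let \(f_0=\xi/\sqrt N\), let \(f\perp\xi\) be a real unit vector, and let \(a=f_0\cos\vartheta+f\sin\vartheta\). The unitary in \eqref{eq:U} commutes with \(\xi\xi^*\) on each leg, so
\[F(a,\dots,a)=\sum_S(\cos^2\vartheta)^{|S|}(\sin^2\vartheta)^{m-|S|}F_S.\]
Here \(F_S\) has \(f_0\) on the blocks in \(S\) and \(f\) on the others. For \(\cos\vartheta=N^{-1/2}\) we have \(a\in\Sigma\), and all weights are positive. Hence every \(F_S\) equals \(1\), and \(F(a,\dots,a)=1\) on the whole unit sphere. Now apply Lemma \ref{lem:polar} and \eqref{eq:valid}.
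\end{proof}

\begin{lem}\label{lem:B2}
Let \(\Pi\) be of type \(\cB\) and \(N\ge3\). Then \(s_1=\dots=s_N\).
\end{lem}
\begin{proof}
Put \(x_i=v_{i1}\). The formula \(B\mapsto vBv^*\) defines a unitary representation of \(G\) on \(M_N(\C)\) with the Hilbert--Schmidt product. The space
\[K=\Big\{B\in M_N(\C)\ \Big|\ \sum_{i,j}\bar B_{ij}x_ix_j^*=0\Big\}\]
is the orthogonal complement of the subrepresentation generated by \(E_{11}\), so it is invariant. Since \(a\bar b\in\Pi\), it contains \(J=\xi\xi^*-I\).

\emph{Step 1.} Evaluation on \(B_N\) shows that the quadratic form of any \(B\in K\) vanishes on \(\Sigma\). A quadratic form with this property is a multiple of \((\sum a_i)^2-\sum a_i^2\). Hence \(K=\C J\oplus K'\), where \(K'\) is a \(B_N\)-invariant space of antisymmetric matrices. Under \(B_N\), the antisymmetric matrices split into the inequivalent irreducible parts \(K_1=\xi\wedge\xi^\perp\) and \(K_2=\Lambda^2\xi^\perp\). So \(K'\) is one of \(0\), \(K_1\), \(K_2\), \(K_1\oplus K_2\).

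For an orthonormal basis \((B_r)\) of \(K\) put \(C=\sum B_rB_r^*\). Unitarity of the representation on \(K\) gives \(vCv^*=C\). The matrix \(C\) is scalar on \(\C\xi\) and on \(\xi^\perp\). The spaces \(\C J\), \(K_1\), \(K_2\) contribute to the difference of these two scalars the amounts
\[\frac{(N-1)^2-1}{N(N-1)}=\frac{N-2}{N-1},\qquad\frac{N-2}{2},\qquad-\frac{N-2}{2}.\]
The difference is thus non-zero unless \(N=3\) and \(K'=K_2\). If it is non-zero, then \(v\) commutes with \(\xi\xi^*\), and the column sums agree.

\emph{Step 2.} Suppose \(N=3\) and \(K'=K_2\). Then \(K\) is spanned by the two cyclic shift matrices, so the Fourier coordinates \(z_\chi\) of \(x\) are unitary. Put \(s=z_0\) and \(y_i=x_is^*\). Apply \eqref{eq:fourier} and \eqref{eq:levels} with \(\chi=0\), and then with \(\chi\) supported on a pair \(\{\alpha,\beta\}\) of a flat \(p\in\Pi\). We obtain \(s^k=1\) and
\[y^{(\lambda_\alpha)}=y^{(\lambda_\beta)}\ \text{ if the colours differ},\qquad y^{(\lambda_\alpha)}=\bar y^{(\lambda_\beta)}\ \text{ if they agree}.\]
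Moreover \(y\ne\bar y\), since \(y_i=y_i^*\) would put \(e_i\wedge\xi\) into \(K\).

Choose \(g\in U_3\) with \(g\xi=\xi\) and \(\sum_i\zeta^ig_{i1}=0\). Let \(g_r=g\) if \(y^{(r)}=y\), let \(g_r=\bar g\) if \(y^{(r)}=\bar y\), and let \(g_r=I\) otherwise. The shift model \(u\) of \((g_r)\) is biunitary. For valid \(\gamma\), \eqref{eq:levels} writes \(F_p^u(\gamma)\) as a product over the blocks. Singletons contribute column sums of the \(g_r\). By the displayed relations, pairs contribute squared norms of columns. All factors are \(1\), so \(u\) defines a representation of \(C(G_N(\Pi))\), and hence of \(C(G)\). Since \(g_0=g\), the image of \(z_1\) is not unitary. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:OB}
Let \(\Pi\) be of type \(\cO\), or of type \(\cB\) with \(N\ge3\). Then \(G_N(\Pi)\) is the quantum symmetry group of \(X_{N,d}(\Pi)\) for all \(1\le d\le N\).
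\end{thm}
\begin{proof}
In type \(\cO\) we have \(O_N\subseteq G_N(\Pi)\). So the column \(va\) satisfies \(R_p^{Sp}\) for all real unit vectors \(a\) and all flat \(p\in\Pi\). Apply Lemma \ref{lem:polar}, with \(V_\alpha=v\) at white points and \(V_\alpha=\bar v\) at black points, and then \eqref{eq:valid}. In type \(\cB\), combine Lemmata \ref{lem:B1} and \ref{lem:B2}.
\end{proof}

\section{The remaining non-hyperoctahedral cases}

\begin{thm}\label{thm:two}
If \(\Pi\) is of type \(\cO\), \(\cB\) or \(\cS\) and \(d\ge2\), then \(G=G_N(\Pi)\).
\end{thm}
\begin{proof}
Type \(\cO\) has been treated. In the other types \(a\bar b\) gives \(s_js_{j'}^*=1\) for all \(j,j'\), so the column sums agree. In type \(\cB\) we conclude by Lemma \ref{lem:B1}. In type \(\cS\), Lemma \ref{lem:levels} applies to \(v\). Each of its conditions involves the labels of at most two blocks, and hence follows from a valid labeling with at most two values. Now use \eqref{eq:valid}.
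\end{proof}

For the rest of this section, let \(d=1\) and let \(\Pi\) be of type \(\cS\), or of type \(\cB\) with \(N=2\). We use Notation \ref{not:inv}. By Lemmata \ref{lem:column} and \ref{lem:levels}, solutions correspond to pairs of unitaries \((s,w)\) satisfying (a)--(c) for all flat \(p\in\Pi\), together with \(w^N=1\) in type \(\cS\). Every solution satisfies
\begin{equation}\label{eq:klM}
s^k=1,\qquad w^{(l)}=w^{\pm1},\qquad ww^{(m)}=w^{(m)}w\quad(m\in M\cup l\Z).
\end{equation}
If \(w^N=1\), then \eqref{eq:klM} with the sign \(+\) is equivalent to (a)--(c). Consider the following condition.
\begin{itemize}
\item[(A)] \(D\) is not closed under addition; or \(k=l\ge1\); or \(\Pi\) is of type \(\cB\), \(k\ge1\), and every pair occurring in \(\Pi\) has one white and one black point.
\end{itemize}

\begin{lem}\label{lem:force}
If \textnormal{(A)} holds, then \(s_1=\dots=s_N\).
\end{lem}
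\begin{proof}
Let \((s_j,w_j)\) be the pair belonging to the \(j\)-th column of \(v\). Biunitarity gives
\begin{equation}\label{eq:centred}
\sum_jw_j=\sum_jz_{1j}z_{0j}^*=0,\qquad\sum_js_j^*w_js_j=\sum_jz_{0j}^*z_{1j}=0.
\end{equation}
Let \((Q^r)_{r\in\Z}\) be an \(l\)-periodic sequence of columns of projections with \(\sum_jQ^r_j=1\). Assume that the entries of \(Q^r\) and \(Q^{r'}\) commute when \(r-r'\in M\). Its shift model \(y\) is then a solution, and so is \(vy\). Let \((\tilde s,\tilde w)\) be the pair belonging to \(vy\), and put \(\sigma_r=\sum_js_j\otimes Q_j^r\) and \(\mu_r=\sum_jw_j\otimes Q_j^r\). On the fibre over \(0\in\Z/k\Z\) we have, for \(m\ge0\),
\begin{equation}\label{eq:fibre}
\tilde s^k=\sigma_0\cdots\sigma_{k-1},\qquad\tilde s^m\tilde w\tilde s^{-m}=(\sigma_0\cdots\sigma_{m-1})\,\mu_m\,(\sigma_0\cdots\sigma_{m-1})^*.
\end{equation}

\emph{Case 1: \(k=l\ge1\).} Choosing \(Q^r=e_{j_r}\) gives \(s_{j_0}\cdots s_{j_{k-1}}=1\) for all indices, and the claim follows.

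\emph{Case 2: there are \(r,r'\in D\) with \(m=r+r'\notin D\).} If \(l\ge1\) we may take \(m=l\), because \(M\) is symmetric and \(l\)-periodic. Let \(\Lambda=\Z_N\) if \(l\ge1\), and \(\Lambda=\Z_N\times\Z_N\) if \(l=0\). We work in the group algebra of \(\Lambda*\Z_N\), in its regular representation.

Let \(Q^r\) consist of the minimal projections of the second free factor. If \(l\ge1\), let \(Q^0=Q^m\) consist of those of \(\Lambda\). If \(l=0\), let \(Q^0\) and \(Q^m\) consist of those of the two direct factors of \(\Lambda\). Extend \(l\)-periodically, and use \(e_1\) at all remaining places. This sequence is admissible since \(r,r'\notin M\). Put
\[\sigma=\sigma_r,\qquad a=s_1^{1-r}\sigma_0^*\mu_0\sigma_0s_1^{r-1},\qquad b=s_1^{r'-1}\mu_ms_1^{1-r'}.\]
Expand these unitaries in group elements, with coefficients in \(A\). By \eqref{eq:centred}, \(a\) and \(b\) have coefficient zero at the neutral element. Let \(\sigma^\circ\) be \(\sigma\) with its term at the neutral element removed.

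By \eqref{eq:klM} and \eqref{eq:fibre}, we have \(a^{\pm1}\sigma=\sigma b\) if \(l\ge1\), and \(a\sigma b\sigma^*=\sigma b\sigma^*a\) if \(l=0\). Compare the reduced words which begin in the second free factor. There are none on the left sides; for \(l=0\) this uses that letters of \(a\) and \(b\) cannot cancel each other. On the right sides their sum is \(\sigma^\circ b\) and \(\sigma^\circ b\sigma^*a\), respectively. Hence \(\sigma^\circ=0\), which means that the \(s_j\) agree.

\emph{Case 3: the third alternative.} Here \(N=2\), and \((s,w)=(1,t)\) is a solution for every \(t\in\mathbb T\). Its image under \(v\) has column sum \(S(t)=e+tf\), where \(e=(s_1+s_2)/2\) and \(f=(s_2-s_1)/2\). So \(S(t)\) is unitary and \(S(t)^k=1\). Differentiating and applying \(\tau\) gives
\[0=\tau(S(t)^{k-1}f)=\tau(e^*f)+\bar t\,\tau(f^*f)\]
for all \(t\). Thus \(f=0\).
\end{proof}

\begin{lem}\label{lem:diag}
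If \textnormal{(A)} fails, then \(\operatorname{diag}(t,1,\dots,1)\) is a symmetry of \(X_{N,1}(\Pi)\) for some \(t\in\mathbb T\setminus\{1\}\).
\end{lem}
\begin{proof}
Let \((s,w)\) be the universal solution. If \(w^N=1\), the matrix turns it into \((Ts,w)\) with \(T=1+(t-1)y_1\). If \(w^N\ne1\), then \(N=2\). In that case we only use \(t=-1\), which gives \((Ts,w^{-1})\) with \(T=w\). In both cases \(T\) is a unitary in \(C^*(w)\), and the new pair \((\tilde s,\tilde w)\) satisfies
\[\tilde s^k=T^{(0)}\cdots T^{(k-1)},\qquad\tilde s^m\tilde w\tilde s^{-m}=(T^{(0)}\cdots T^{(m-1)})\,(w^{(m)})^{\pm1}\,(T^{(0)}\cdots T^{(m-1)})^*.\]
We have to check (a)--(c) for it.

Let \(l=0\), so that \(k=0\), and take \(t=-1\). Condition (a) is empty, and (b) is either empty or says \(w^2=1\). For (c), let \(0<m\in M\). If \(r<r'\) with \(r\in D\) and \(r'\notin D\), then \(r'-r\notin D\), so \(T^{(r)}\) and \(T^{(r')}\) commute. Hence \(T^{(0)}\cdots T^{(m-1)}=T_1T_2\), where \(T_1\) collects the factors with \(r\notin D\) and \(T_2\) those with \(r\in D\). Now \(T_1\) commutes with \(w\). Also \(T_2\) commutes with \(w^{(m)}\), because \(r\in D\) implies \(m-r\notin D\). This proves (c).

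Let \(l\ge1\). Then \(D=\emptyset\), as \(r\in D\) would imply \(lr\in D\). So all \(w^{(r)}\) commute, and (b), (c) are preserved. It remains to achieve \(\tilde s^k=1\). If \(k=0\), take \(t=-1\). Otherwise \(k/l\ge2\). If \(w^N=1\), then \(T^{(l)}=T\), and we take \(t\) of order \(k/l\). If \(w^N\ne1\), then \(\Pi\) is of type \(\cB\), and since (A) fails it contains a pair with equal colours. By (b) this forces \(w^{(l)}=w^{-1}\ne w\). So \(k/l\) is even, and \(t=-1\) works.
\end{proof}

\begin{thm}\label{thm:criterion}
Let \(\Pi\) be of type \(\cS\), or of type \(\cB\) with \(N=2\). Then \(d_N(\Pi)=1\) if and only if \textnormal{(A)} holds and, in addition, \(N\le3\) or \(0\notin M\). Otherwise \(d_N(\Pi)=2\).
\end{thm}
\begin{proof}
Assume both conditions. By Lemma \ref{lem:force} the column sums agree, and type \(\cB\) follows from Lemma \ref{lem:B1}. In type \(\cS\) we apply Lemma \ref{lem:levels} to \(v\). Conditions (a) and (b) concern single columns, so they hold. For (c) we need that \(w_j\) and \(w_{j'}^{(m)}\) commute for all \(j,j'\) and \(0\le m\in M\). If \(m\notin l\Z\), this follows from \eqref{eq:klM} and \eqref{eq:fibre}, using a scalar sequence with \(Q^0=e_j\) and \(Q^m=e_{j'}\). If \(m\in l\Z\), then \(0\in M\), so \(N\le3\), and \(w_{j'}^{(m)}=w_{j'}\). The matrix \((v_{ij}v_{ij}^*)\) is a magic unitary, and for \(N\le3\) its entries commute \cite{Wa}. Hence \(G=G_N(\Pi)\).

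If (A) fails, the symmetry in Lemma \ref{lem:diag} violates \(R^{Gr}_{a\bar b}\), so \(G\ne G_N(\Pi)\).

Finally, let \(N\ge4\) and \(0\in M\). By Lemma \ref{lem:levels}, the range projections of the generators of \(C(G_N(\Pi))\) commute. Take mutually commuting copies of the fundamental matrix of \(S_N^+\), indexed by \(\Z/l\Z\), and let \(u=(q_{ij}s')\) be the shift model of this sequence. Then \(ux\) has entries \(Y_i(s'\otimes s)\), where the \(Y_i=\sum_jq_{ij}\otimes y_j\) are projections with sum \(1\). We have \((s'\otimes s)^k=1\) and \(Y_i^{(l)}=Y_i\), and \(Y_i\) commutes with \(Y_{i'}^{(m)}\) for \(m\in M\). So \(ux\) is a solution, and likewise \(u^Tx\). But the \(q_{ij}\) do not commute \cite{Wa}. Hence \(G\ne G_N(\Pi)\).

The last assertion follows from Theorem \ref{thm:two}.
\end{proof}

\section{The free case}

\begin{thm}\label{thm:NC}
If \(\Pi\) is any standard set of non-crossing partitions and \(d\ge2\), then \(G=G_N(\Pi)\).
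\end{thm}
\begin{proof}
By Theorem \ref{thm:two} we may assume that \(\Pi\) contains a four-block, so \eqref{eq:fourier} applies to \(v\). Fix a flat \(p\in\Pi\), a balanced \(\chi\) and a valid \(\gamma\). Among the blocks with label different from \(1\), choose one, \(B\), which spans a shortest interval. As \(p\) is non-crossing, all other points in this interval have label \(1\).

Compare the constant labeling \(1\) with the labeling which agrees with \(\gamma\) on \(B\) and is \(1\) elsewhere. Both take at most two values, so both words in \eqref{eq:fourier} equal \(1\). Their factors outside the interval coincide, so their products over the interval are equal. Hence \(z^\omega_{\chi\gamma}\) does not change when \(B\) is relabeled by \(1\). Repeating this gives \(z^\omega_{\chi\gamma}=1\), and \eqref{eq:valid} applies.
\end{proof}

\begin{thm}\label{thm:table}
Let \(\Pi\) be a set from \cite[Table 1]{JW} and let \(N\ge3\). Then \(d_N(\Pi)=2\) for \(\cH_{\loc}(k,l)\) with \(k\ne l\), for \(\cH_{\glob}(k)\) with \(k\ne2\), for \(\cS_{\loc}(0,0)\), and for \(\cS_{\glob}(k)\) with \(k\ne1\). In all other cases \(d_N(\Pi)=1\).

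For \(N=2\) the same holds outside type \(\cB\), and in type \(\cB\) we have \(d_2(\Pi)=1\) exactly when \textnormal{(A)} holds.
\end{thm}
\begin{proof}
Types \(\cO\) and \(\cB\) are covered by Theorems \ref{thm:OB} and \ref{thm:criterion}.

In type \(\cS\) we apply Theorem \ref{thm:criterion} with \(M=\emptyset\). For \(\cS_{\loc}(k,l)\), the invariants of Notation \ref{not:inv} are the parameters \(k\) and \(l\), and \(l\ne1\). If \(l\ge2\), then \(1,l-1\in D\) and \(l\notin D\), so (A) holds. If \(l=0\), then \(k=0\) and \(D=\{1,2,\dots\}\), so (A) fails. For \(\cS_{\glob}(k)\) the invariants are \(k\) and \(1\), so (A) holds only for \(k=1\).

The rows of type \(\cH\) are essentially treated in \cite{JW}. The blockstable ones, namely \(\cH'_{\loc}\), \(\cH_{\loc}(k,k)\) and \(\cH_{\glob}(2)\), have \(d_N(\Pi)=1\) by \cite[Thm.~7.10]{JW}. In the others, Lemma \ref{lem:levels} shows that solutions for \(d=1\) are pairs of commuting unitaries with \(s^k=w^N=1\). Let \(t\in\mathbb T\) have order \(k\), or infinite order if \(k=0\). Then \(\operatorname{diag}(t,1,\dots,1)\) is a symmetry. It violates the quantum group relations of the generator \(a^l\bar b^l\), respectively \(aa\bar b\bar b\).
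\end{proof}

So the conjecture of \cite{JW} fails for infinitely many categories in each of the types \(\cO\), \(\cB\) and \(\cS\).

\section{The hyperoctahedral case}\label{sec:hyper}

For unitaries \(g_j\) and a labeling \(t\) of \(p\), write \(p(g_t)=g_{t_1}^{\omega_1}\cdots g_{t_n}^{\omega_n}\). The matrix \(\operatorname{diag}(g_1,\dots,g_N)\) satisfies \(R_p^{Gr}\) if and only if \(p(g_t)=1\) for all valid \(t\).

\subsection{Group-theoretical categories}

Let \(\Pi_0=\{mcpp,\ aa\bar a\bar a,\ a\bar aba\bar a\bar b\}\).

\begin{thm}\label{thm:group}
Let \(\cC\supseteq\Pi_0\) be a category and \(d\ge2\). Let \(\cC_d\) be the set of partitions in \(\cC^\flat\) with at most \(d\) blocks. Then \(G^+(X_{N,d}(\cC))=G_N(\cC_d)\).
\end{thm}
\begin{proof}
Let \(x\) satisfy the relations of \(\Pi_0\), for any \(d\ge1\), and write \(x_{ij}=y_{ij}s_j\) as in Lemma \ref{lem:column}. By \eqref{eq:fourier} for \(a\bar aba\bar a\bar b\), each \(w_j\) commutes with all Fourier coordinates. So the \(y_{ij}\) are central. For \(j\ne j'\), the relation \(\sum_ix_{ij}x_{ij'}^*=0\) then gives \(y_{ij}y_{ij'}=0\). Consequently
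\begin{equation}\label{eq:central}
F^x_p(\gamma)=\delta_p(\gamma)\,p(s_\gamma)
\end{equation}
for every flat \(p\).

The category \(\cC\) is closed under merging blocks, as in \cite{RW1}. Indeed, it contains the four-block \(a\bar aa\bar a\), which lets us insert two adjacent points of opposite colours into a block. The rotations of \(a\bar aba\bar a\bar b\) move these two points next to any other block. There they are joined to it by a four-block and erased.

For valid \(\gamma\in[d]^n\), merge the blocks of \(p\in\cC^\flat\) with equal labels. The result lies in \(\cC_d\) and has the same word \(p(s_\gamma)\). By \eqref{eq:central}, \(X_{N,d}(\cC)=X_{N,d}(\cC_d)\). A valid labeling of a partition in \(\cC_d\) takes at most \(d\) values, so \eqref{eq:valid} finishes the proof.
\end{proof}

\begin{cor}\label{cor:sharp}
For every \(m\ge2\) there is a finitely generated category \(\cC\) such that \(d_N(\cC)=m\) for all \(N\ge m\).
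\end{cor}
\begin{proof}
In the free group on \(a_1,\dots,a_m\), finitely many non-trivial normal subgroups intersect non-trivially. So there is a word \(p\ne1\) which becomes trivial whenever two generators are identified. Read it as a flat partition and let \(\cC=\langle\Pi_0,p\rangle\). All generators have at most \(m\) blocks, so \(G=G_N(\cC)\) for \(d=m\) by \eqref{eq:valid}.

Let \(d<m\). For arbitrary unitaries \(s_j\), the matrix \(\operatorname{diag}(s_1,\dots,s_d,s_d,\dots,s_d)\) satisfies the quantum group relations of the generators, and hence of \(\cC\). Thus \(q(s_\gamma)=1\) for all flat \(q\in\cC\) and all valid \(\gamma\) with values in \([d]\). By \eqref{eq:central}, \(X_{N,d}(\cC)=X_{N,d}(\Pi_0)\). The diagonal matrix of \(N\) free group generators satisfies the quantum group relations of \(\Pi_0\), so it is a symmetry of this space. It violates \(R^{Gr}_p\).
\end{proof}

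\subsection{Orthogonal categories}

Let \(\mathcal T\) be the Cayley tree of \(\Gamma=\Z_2^{*N}\), with generators \(c_1,\dots,c_N\). Given a starting vertex, we read a tuple in \([N]^n\) as a walk in \(\mathcal T\). Call a flat partition a \emph{path partition} if its word, without colours, is a closed walk in a path graph whose edges are the letters. Its valid labelings correspond to the graph homomorphisms from this path to \(\mathcal T\) which send the base point to the starting vertex.

\begin{lem}\label{lem:tree}
Let \(d\ge2\) and let \(\langle\Pi\rangle\) be generated by path partitions. Let \(p\in\Pi\) be a path partition, and let \(\kappa\) be a valid labeling in which adjacent edges have different labels. Then \(F_p(\kappa)=1\).
\end{lem}
\begin{proof}
Let \(\gamma\) label the edges alternately by \(1\) and \(2\). Starting at \(1\in\Gamma\), both \(\gamma\) and \(\kappa\) embed the path into \(\mathcal T\). Choose an automorphism \(f\) of \(\mathcal T\) carrying the first embedding to the second. Define operators on \(\ell^2(\Gamma)\) by \(u_{ij}e_g=e_{gc_j}\) if \(f(gc_j)=f(g)c_i\), and \(u_{ij}e_g=0\) otherwise.

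These operators are self-adjoint. The row vector \(e_g^*u^\omega_{tt'}\) is zero unless \(f\) maps the walk \(t'\) from \(g\) to the walk \(t\) from \(f(g)\). In that case it is \(e_{g'}^*\), where \(g'\) is the endpoint of \(t'\). It follows that \(u\) is biunitary and satisfies \eqref{eq:valid} for every path partition. So the first \(d\) columns of \(vu\) form a solution, and
\[1=\sum_tF_p(t)\otimes u^\omega_{t\gamma}.\]
Applying the vector state at \(1\in\Gamma\) to the second leg gives \(F_p(\kappa)=1\).
\end{proof}

A category is \emph{orthogonal} if it contains \(aa\), so that colours can be changed freely. By \cite{RW2}, an orthogonal hyperoctahedral category either contains \(aabaab\), and is then called \emph{group-theoretical}, or it is generated by \(aa\) and partitions of the form
\[\pi_m=a_1\cdots a_m\,a_m\cdots a_1\,a_1\cdots a_m\,a_m\cdots a_1.\]

\begin{thm}\label{thm:orth}
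Let \(\cC\) be orthogonal and hyperoctahedral. Then \(G^+(X_{N,1}(\cC))=H_N^+\). For \(d\ge2\), the quantum symmetry group of \(X_{N,d}(\cC)\) is \(G_N(\cC_d)\) if \(\cC\) is group-theoretical, and \(G_N(\cC)\) otherwise.
\end{thm}
\begin{proof}
A partition of odd length could be capped off to a singleton, so \(k=2\) and \(l=1\). By Lemma \ref{lem:levels}, \(X_{N,1}(\cC)\) is the space defined by \(\{mcpp,aa,aa\bar a\bar a\}\). These partitions have one block each, so its quantum symmetry group is \(H_N^+\) by \eqref{eq:valid}.

Let \(d\ge2\). The group-theoretical case is Theorem \ref{thm:group}. In the other case we have to prove \(R^{Gr}_{\pi_m}(v)\) for \(\pi_m\in\cC\). Each column of \(v\) is given by commuting unitaries \(s_j,w_j\) with \(s_j^2=w_j^N=1\). Extend \(c_j\mapsto s_j\) to a representation \(g\mapsto s_g\) of \(\Gamma\). To the edge \(e=\{g,gc_j\}\) attach \(w_e=s_gw_js_g^*\), which does not depend on the choice of the endpoint \(g\).

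Suppose a valid labeling \(\kappa\) of \(\pi_m\) sends the letters to the edges \(e_1,\dots,e_m\). The words in \eqref{eq:fourier} are then products of powers of the \(w_{e_i}\). Any two blocks of \(\pi_m\) cross. As in Lemma \ref{lem:levels}, we get \(F_{\pi_m}(\kappa)=1\) if and only if the \(w_{e_i}\) commute. By Lemma \ref{lem:tree} and conjugation with the \(s_g\), the \(w_e\) commute along every embedded path of length \(m\). Any two edges of a walk of length \(m\) lie on such a path. So \(F_{\pi_m}(\kappa)=1\) for all valid \(\kappa\).
\end{proof}

\subsection{A quantum symmetry group which is not easy}

Theorems \ref{thm:group} and \ref{thm:orth} suggest that \(G\) always comes from a smaller category of partitions. With two colours this is false. Put \([g,h]=ghg^{-1}h^{-1}\), and let \(p\) be the flat partition obtained by writing out the word
\[\big[[b^2,a^2],\ bc^{-1}e^2cb^{-1}\big],\]
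with inverse letters black. It is a path partition for the path with consecutive edges \(a,b,c,e\), based between \(a\) and \(b\). It contains the four consecutive points \(\bar ab\bar ce\). Let
\[\Pi=\{mcpp,\ a\bar aa\bar a,\ a\bar ab\bar ba\bar ab\bar b,\ p\}.\]
Every block has as many white as black points. So no singletons occur in \(\langle\Pi\rangle\), and \(\Pi\) is standard.

\begin{thm}\label{thm:noneasy}
For this set \(\Pi\) and \(N\ge4\), the quantum group \(G^+(X_{N,2}(\Pi))\) is not easy.
\end{thm}
\begin{proof}
Call a valid labeling of \(p\) \emph{branched} if \((a,b,c,e)\) carry the labels \((i,j,j,i')\) with \(i,j,i'\) distinct. These are exactly the labelings for which the image of the path in \(\mathcal T\) has a vertex of degree three.

\emph{Step 1.} In \(C(X_{N,2}(\Pi))\) we have \(x^\omega_{t\gamma}=0\) for all branched \(t\) and all \(\gamma\). Indeed, the four-block with labels \((1,2,2,1)\) gives \(x_{j1}x_{j2}^*=0\). By \eqref{eq:fourier}, the partition \(a\bar ab\bar ba\bar ab\bar b\) makes all projections \(y_{ij}\) commute. Now \(x^\omega_{t\gamma}\) has a factor \(x_{i\nu_1}^*x_{j\nu_2}x_{j\nu_3}^*x_{i'\nu_4}\). This factor vanishes unless \(\nu_1\ne\nu_2=\nu_3\ne\nu_4\). In that case \(\nu_1=\nu_4\), as \(d=2\), and the factor equals \(x_{i\nu_1}^*y_{i\nu_1}y_{j\nu_2}y_{i'\nu_1}x_{i'\nu_1}=0\).

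\emph{Step 2.} Let \(L\subseteq GL_4(\Z)\) be generated by \(h_j=I+E_{j,j+1}\), \(j=1,2,3\). Any two of the \(h_j\) generate a nilpotent group of class at most two, while \([[h_2,h_1],h_3]\ne I\). Define permutations \(g_1,\dots,g_N\) of \(\Gamma\times L\), acting from the right, by
\[(g,h)g_j=\begin{cases}(gc_j,hh_j)&\text{if }g=1\text{ and }j\le3,\\(gc_j,h)&\text{otherwise.}\end{cases}\]
For valid \(t\), the element \(p(g_t)\) fixes the first coordinate of \((g,h)\). It multiplies the second by a commutator \([[\,\cdot\,,\cdot\,],\cdot\,]\) in the group generated by those \(h_j\) whose edge \(\{1,c_j\}\) is visited by the walk \(t\) from \(g\). Hence \(p(g_t)=1\) unless \(t\) is branched. For the labels \((1,2,2,3)\) and \(g=1\), the commutator is \([[h_2,h_1],h_3]\). So \(p(g_t)\ne1\) for these labels.

\emph{Step 3.} Regard the \(g_j\) as unitaries in a group \(C^*\)-algebra and let \(u=\operatorname{diag}(g_1,\dots,g_N)\). For flat \(q\in\Pi\) we have
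\[F_q^{ux}(\gamma)=\sum_{t\text{ valid}}q(g_t)\otimes x^\omega_{t\gamma}=1\otimes F_q^x(\gamma).\]
For \(q=p\) this follows from Steps 1 and 2, and the other words \(q\) are trivial in the free group. So \(u\) is a symmetry.

Suppose that \(G\) is easy. The quantum group relations of a diagonal matrix persist when its entries are replaced by any selection of them, with repetitions allowed. So \(\operatorname{diag}(g_1,g_2,g_2,g_3,g_5,\dots,g_N)\) also defines a representation of \(C(G)\). By Lemma \ref{lem:tree}, \(F_p(\kappa)=1\) for the labels \((1,2,3,4)\). In this representation the identity becomes \(p(g_t)=1\) for the labels \((1,2,2,3)\), contradicting Step 2.
\end{proof}

\section{Open questions and further remarks}

\begin{quest}
Is there a combinatorial formula for \(d_N(\cC)\) covering all hyperoctahedral categories of two-coloured partitions?
\end{quest}
Theorem \ref{thm:tannaka} describes the quantum symmetry group in every case, but we have made it explicit only for the classes above. By Theorem \ref{thm:noneasy}, the quantum symmetry groups of partition quantum spaces cannot all be described by categories of partitions.

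\begin{quest}
Do Theorems \ref{thm:two} and \ref{thm:NC} hold for generating sets which are not standard?
\end{quest}
For \(d=1\) some normalization is necessary, even for pair partitions. The partition consisting of a white upper pair and a white lower pair imposes no relation on a single vector, although it defines a proper quantum subgroup of \(U_N^+\).

\end{document}
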